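# Small unitary representations over local fields: vector-valued $L^2$-models and the unitary inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möllers and Schwarz showed that the representation of a parabolic subgroup on scalar $L^2$-functions on a singular orbit of a real Jordan pair extends to the whole group. We strengthen this theorem in two ways, over every local field of characteristic zero. For the rank two orbit of split $E_7$, and for the null cones of even or complex spin groups of Witt index at least three, we determine exactly which vector-valued $L^2$-spaces extend. This describes all unitary representations with spectrum on these orbits. For the scalar models of every rank, we give an explicit formula for the action of each group element, including the unitary inversion.

## 1. Introduction

### 1.1. Setting

Let $F$ be a local field of characteristic zero, with module $|\cdot|$ and a nontrivial unitary character $\psi$. Let $G$ be the group of $F$-points of a simply connected, absolutely almost simple group. Suppose that $G$ has opposite parabolic subgroups $P=LN$ and $\bar P=L\bar N$ with $N$ abelian. Then $V=(V^+,V^-)=(\mathfrak n,\bar{\mathfrak n})$ is a simple Jordan pair. Write $r$ for its rank and $\tau:V^+\times V^-\to F$ for its generic trace.

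Fix an $L$-orbit $\mathcal O=Le\subset V^+$ of rank $1\le k\le r-1$ with an $L$-equivariant measure $\mu$. By [MS, Theorem B], whose criterion is algebraic, $\mu$ exists unless $V^+$ consists of non-square matrices over an associative division algebra.

Over $\bar F$, let $\kappa$ be the rank of $e$ and $\delta$ the dimension of the off-diagonal Peirce spaces. Put $\lambda=\kappa\delta/2$. **We assume throughout that $F=\mathbb C$ or $\lambda\in\mathbb Z$.** For $F\ne\mathbb C$ this excludes only symmetric matrices with $k$ odd and quadratic spaces of odd dimension. It holds in every case in which [MS] prove their main theorem (their hypothesis $d_+=d_-$).

Hilbert spaces are separable. A unitary representation *lives on $\mathcal O$* if the spectral measure of $\bar N$ is carried by $\mathcal O$.

### 1.2. Previous results

The main theorem of [MS] (Theorem D) extends the action of $\bar P$ on $L^2(\mathcal O,\mu)$ to an irreducible unitary representation of $G$, for archimedean $F$. It builds on [DS, BSZ]. Scalar $p$-adic models are also known in many cases; see [KoS] and its references. Two questions remain.

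**Which vector-valued models extend?** A representation of $\bar P$ living on $\mathcal O$ is induced from a representation $\sigma$ of the stabilizer $L_e$, and Theorem D concerns $\sigma=1$.

- For Jordan pairs of matrices, this is the subject of the low rank theory of Howe, Li and Scaramuzzi [Ho, Li, Sc].
- For $SO(2,n)$ it is the classification of massless representations [AL].
- For the rank two orbit of $E_{7(7)}$ and $E_7(\mathbb C)$, Dvorsky and Sahi [DS] showed that $\sigma$ determines the extension. They obtained extensions for almost every $\sigma$ in the spectrum of $L^2(\mathrm{Spin}_9/\mathrm{Spin}_8)$. Salmasian [Sa] has a similar injection for a different notion of rank. Neither paper determines the image.

**What is the group action?** In [MS] only $\bar P$ and the Lie algebra act explicitly. For Jordan algebras the missing operator is the unitary inversion, and finding its kernel for $k=1$ is Problem 6.1 of Kobayashi [Ko]. The kernel is known:

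- for $O(p,q)$ [KM];
- for positive orbits in Euclidean Jordan algebras [HKMØ, Mö];
- for $p$-adic quasi-split even orthogonal groups [GK];
- for $p$-adic split $E_7$ with $k=1$ [GG].

Related formulas for Braverman–Kazhdan transforms appear in [GHL].

### 1.3. Results

Let $\omega:L\to F^\times$ be the fundamental weight attached to $P$. For $g\in G$ and generic $y\in V^-$, write $g\exp y\in\exp(gy)\,hN$ with $h\in L$, and put $j(g,y)=\omega(h)$. Define
$$Ef(y)=\int_{\mathcal O}f(x)\,\psi(\tau(x,y))\,d\mu(x).$$

We start from the following form of the scalar theorem. Its uniform proof supplies the formulas needed later. We do not claim the existence statement as new.

**Theorem 1.** *The map $E$ extends to a continuous injection $L^2(\mathcal O,\mu)\to L^2_{\rm loc}(V^-)$. There are a character $\xi=\eta|\cdot|^\lambda$ of $F^\times$, with $\eta^2=1$, and an irreducible unitary representation $\pi$ of $G$ on $L^2(\mathcal O,\mu)$ such that*
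$$E(\pi(g^{-1})f)(y)=\xi(j(g,y))^{-1}Ef(gy).\tag{1.1}$$
*For $y\in V^-$ and $h\in L$,*
$$\pi(\exp y)f(x)=\psi(-\tau(x,y))f(x),\qquad \pi(h^{-1})f(x)=\xi(\omega(h))f(hx).\tag{1.2}$$

In the setting of [MS] we have $\eta\circ\omega=1$, and $\pi$ is the representation of their Theorem D. The new results are Theorems 2 and 3.

For a unitary representation $\sigma$ of $L_e$, let $\pi_\sigma$ be the twist of $\pi|_{\bar P}$ by the bundle $L\times_{L_e}\sigma$. We consider two families.

- **(Q)** $G=\mathrm{Spin}(\mathbb V)$, where $\dim\mathbb V\ge7$, the Witt index is at least $3$, and $\dim\mathbb V$ is even or $F=\mathbb C$. The parabolic subgroup stabilizes an isotropic line, and $\mathcal O$ is the set of nonzero null vectors. Let $H=\mathrm{Spin}(\mathbb V_2)$, where $\mathbb V_2$ is the orthogonal complement of two hyperbolic planes. Let $A\subset H$ be the unipotent radical of the stabilizer of an isotropic line.
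- **(E)** $G$ is split of type $E_7$, and $\mathcal O$ is the set of rank two elements. Let $H$ be split $\mathrm{Spin}_9$. Let $A\cong\mathrm{Skew}_4(F)$ be the centre of the unipotent radical of the stabilizer of a maximal isotropic subspace.

In both cases $L_e=(H\times F^\times)\ltimes U$ with $U$ unipotent. The group $A$ and its dual are quadratic spaces; in (E) the form is the Pfaffian. Call a unitary representation of $H$ *null* if its $A$-spectrum lies in the null cone, with $0$ included.

**Theorem 2.** *In cases (Q) and (E), $\pi_\sigma$ extends to a unitary representation of $G$ if and only if $\sigma$ is trivial on $F^\times\ltimes U$ and $\sigma|_H$ is null. The extension is unique. The resulting functor is an equivalence*
$$\{\text{null unitary representations of }H\}\ \simeq\ \{\text{unitary representations of }G\text{ living on }\mathcal O\}.$$
*In particular, it is a bijection on irreducible representations.*

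Here are two consequences.

1. By [Li], every genuine irreducible unitary representation of $\mathrm{Mp}_2(F)$ has an irreducible unitary theta lift to split $O_9$. This lift has Howe rank two, so its pullback to $H$ is null. Its finitely many constituents therefore give irreducible unitary representations of $E_7(F)$ with $L^2$-models. This includes the lifts of all complementary series and all supercuspidal representations.
2. In (Q), an irreducible representation with a nonzero $\bar N$-fixed vector is trivial, by the Howe–Moore theorem. Hence the nontrivial irreducible null representations of $\mathrm{Spin}(\mathbb V)$ correspond to all irreducible null representations of $\mathrm{Spin}(\mathbb V_2)$. For split $D_{2m}$ we may iterate down to $SL_2\times SL_2$. The irreducible null representations are then parametrized by two copies of the unitary dual of $SL_2(F)$, glued at the trivial representation, and $m-1$ further points.

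For a bounded function $\varphi$ on an $F$-vector space, write
$$\int^*\varphi(u)\,du=\lim_{t\to0}\int\varphi(u)\theta(tu)\,du,$$
where $\theta$ is a Schwartz–Bruhat function with $\theta(0)=1$. All such limits below exist and are independent of $\theta$.

For $x\in\mathcal O$, the principal inner ideal $J_x=Q_xV^-$ is a Jordan algebra of rank $k$ with unit $x$. Let $\mathrm{tr}_x$ and $\Delta_x$ be its generic trace and norm. Let $d_xu$ be the measure that is self-dual for its trace form.

**Theorem 3.** *Normalize $\mu$ and define the Weil index $\gamma_0$ as in §2. For every $g\in G$ and every smooth vector $f$, the function $\pi(g)f$ is given at each point of $\mathcal O$ by formula (4.1). In particular, suppose that $V^+\cong V^-$ is a Jordan algebra, and let $\Phi=\pi(w^{-1})$, where $w$ is the inversion $y\mapsto-y^{-1}$ defined in §4. Then*
$$\Phi f(x)=\gamma_0\int^*_{J_x}\frac{\psi(\mathrm{tr}_x u)}{\xi(\Delta_x u)}\left(\int_{\mathcal O}\psi\big(\tau(x',u^{-1})\big)f(x')\,d\mu(x')\right)d_xu .\tag{1.3}$$
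*Here $u^{-1}$ is the inverse in $J_x$, and the inner integral converges absolutely.*

For split $E_7$ and $k=1$, formula (1.3) reads
$$\Phi f(x)=\int_{F^\times}\psi(t^{-1})|t|^3Ef(tx)\,d^\times t.$$
This is the $p$-adic formula of [GG], now proved also over $\mathbb R$ and $\mathbb C$. For $k=2$ we have $\dim J_x=10$, $\xi=|\cdot|^8$ and $\gamma_0=1$.

Partial Fourier transforms and braid relations were used for minimal representations by Kazhdan and Savin [KS], and amalgams by Torasso [To]. The uniqueness argument in §5.1 follows Howe [Ho].

## 2. Coordinates, the measure, and Weil indices

We use standard Jordan theory [Lo], with
$$D(x,y)z=\{x,y,z\}=-[[x,y],z],\qquad Q_xy=\tfrac12\{x,y,x\},\qquad B(x,y)=1-D(x,y)+Q_xQ_y.$$
An idempotent $(\epsilon,\epsilon')$ gives Peirce spaces $V_i^\pm$ and components $x=x_2+x_1+x_0$. The Jordan algebras $V_2^\pm$ have generic norms $\Delta_\epsilon,\Delta_{\epsilon'}$ of degree $\deg\epsilon$. The associated cocharacter $\epsilon^\vee(t)\in L$ acts on $V_i^\pm$ by $t^{\pm i}$, and $\omega(\epsilon^\vee(t))=t^{\deg\epsilon}$.

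If $a=x_2$ is invertible, Gaussian elimination gives
$$x=a+x_1+Q_{x_1}a^{-1}+x'=B(x_1,-a^{-1})(a+x'),\qquad x'\in V_0^+.\tag{2.1}$$
Here $B(x_1,-a^{-1})$ comes from a unipotent element of $L$, and $\operatorname{rank}x=\operatorname{rank}\epsilon+\operatorname{rank}x'$. For $v\in V_1^+$, the element $\exp D(v,\epsilon')$ fixes $a$ and $x'$ and translates $x_1$ by $\{v,\epsilon',a\}$. These facts are algebraic; see [MS, §2].

Put $w_\epsilon=\exp(\epsilon')\exp(\epsilon)\exp(\epsilon')$. Then
$$w_\epsilon y=y_0-Q_{\epsilon'+y_1}y_2^{-1},\qquad j(w_\epsilon,y)=\Delta_{\epsilon'}(-y_2).\tag{2.2}$$
Indeed, $\exp\epsilon$ sends $u$ to its quasi-inverse $u^\epsilon=u+Q_u(\epsilon'-u_2)^{-1}$, with cocycle $\Delta_{\epsilon'}(\epsilon'-u_2)$. Substituting $u=y+\epsilon'$ gives (2.2).

By (2.1) we may take $e$ diagonal in the standard model of $V$. Choose a diagonal frame with $e=e_1+\dots+e_k$, and put $c=e_{k+1}+\dots+e_r$. The joint Peirce decomposition for $e$ and $c$ is
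$$V=V_{ee}\oplus V_{ec}\oplus V_{cc}\oplus V_{e0}\oplus V_{c0}.$$
The last two summands vanish for Jordan algebras. Put
$$Z=V_{ec}^-,\qquad W^\pm=V_{ee}^\pm\oplus V_{e0}^\pm,\qquad \Omega=\mathcal O\cap V_{ee}^+.$$
The set $\Omega$ is open in $V_{ee}^+$, and $\dim Z=2\lambda\deg c$.

For $a\in\Omega$ and invertible $s\in V_{cc}^+$, the map $z\mapsto\{a,z,s\}=Q_{a+s}z$ is a bijection $Z\to V_{ec}^+$. Hence
$$q_{a,s}(z)=\tau(a,Q_zs)$$
is a nondegenerate quadratic form on $Z$. Let $\langle z,z'\rangle_a=\tau(a,\{z,c,z'\})$ be the polar form of $q_{a,c}$, and let $d_az$ be its self-dual measure. Write $\gamma$ for the Weil index [We], and put $\gamma_0=\gamma(q_{e,c})$.

The elements $u_z=\exp D(c,z)$, $z\in Z$, form a group isomorphic to $Z$. By (2.1) for $\epsilon=e$, the map
$$(\Omega+V_{e0}^+)\times Z\to\mathcal O,\qquad (x_0,z)\mapsto u_zx_0,$$
is a chart with conull image. Let $a$ denote the $\Omega$-component of $x_0$. Since $\mu$ is invariant under the $u_z$,
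$$d\mu=\rho(x_0)\,dx_0\,d_az$$
with $\rho$ continuous and positive. Here $dx_0$ is a Haar measure on $W^+$, taken to be $d_ex_0$ for Jordan algebras. **We normalize $\mu$ by $\rho(e)=1$.**

**Lemma 4.** *For $h\in L$ and Borel sets $C$ we have $\mu(hC)=|\omega(h)|^{2\lambda}\mu(C)$. Moreover, $\mu$ is translation bounded: $\sup_{x\in V^+}\mu(x+C)<\infty$ for compact $C\subset V^+$.*

*Proof.* The multiplier of $\mu$ is a power of $|\omega|$. The element $c^\vee(t)$ fixes $e$ and has determinant $t^{\dim Z}$ on $T_e\mathcal O$. This determines the power.

For the second assertion we use induction on $k$, over all pairs $V$. The case $k=0$ is a point mass. Take a primitive idempotent $\epsilon$ of degree $m$ and use the coordinates (2.1). The measure is invariant under translation in $x_1$, and equivariant under the Levi groups of $V_2$ and $V_0$. It is therefore a finite sum of measures
$$|\Delta_\epsilon(a)|^b\,da\,dx_1\,d\mu'(x').\tag{2.3}$$
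In each of them, $a$ runs over an open orbit and $\mu'$ is equivariant on an orbit of rank $k-1$ in $V_0^+$.

Applying $\epsilon^\vee(t)$ gives
$$2\lambda m=2mb+2\dim V_2^++\dim V_1^+.$$
Since $\dim V_1^+\ge(r-1)m^2\delta\ge2\lambda m$, we get $b<0$. By induction and Fubini, $\mu$ is translation bounded on $\{|\Delta_\epsilon(x_2)|\ge1\}$.

The norm $\Delta_\epsilon$ is anisotropic and $L$ acts irreducibly on $V^+$. Hence finitely many $L$-translates of this set cover the complement of a bounded set. Finally, a central element of $L$ that contracts $V^+$ multiplies $\mu$ by a constant smaller than $1$. Summing over the images of a large annulus shows that bounded sets have finite measure. ∎

**Lemma 5.** *There is a character $\eta$ of $F^\times$, with $\eta^2=1$, such that*
$$\gamma(q_{a,s})=\gamma(q_{a,c})\,\eta(\Delta_c s)$$
*for all $a\in\Omega$ and all invertible $s\in V_{cc}^+$.*

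*Proof.* Over $\mathbb C$ all indices equal $1$. In general both sides are locally constant, so we may take $a$ and $s$ generic and diagonalize them by (2.1). The transformations used for one of them fix the other and preserve the norms. Then $q_{a,s}$ is the orthogonal sum of the forms $q_{a_i,s_j}$ on $V_{ij}^-$, for $i\le k<j$.

For a form $q$ of dimension $2n$, put $\operatorname{disc}q=(-1)^n\det q$. In terms of the Hilbert symbol, $\gamma(tq)=(t,\operatorname{disc}q)\gamma(q)$. The classification of simple Jordan pairs over $F$ leaves four cases.

- *Full matrix spaces over an associative division algebra.* The forms are hyperbolic, and $\eta=1$.
- *$V_{ii}^+=Fe_i$ and $\delta$ even.* All the $q_{a_i,s_j}$ are similar to one form $q$ of dimension $\delta$. Take $\eta=(\cdot,\operatorname{disc}q)^k$.
- *Symmetric matrices, $k$ even.* For each $j$, the sum over $i$ is a fixed multiple of $s_j\langle a_1,\dots,a_k\rangle$. Take $\eta=(\cdot,\operatorname{disc}a)$.
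- *Skew-Hermitian matrices over a quaternion division algebra.* Write the algebra as $(a_i^2,b_i)$. The form is a multiple of $\mathrm{Trd}(a_i\bar zs_jz)$. This is the trace form of a binary Hermitian form over $F(a_i)$ whose determinant is $-b_is_j^2$ modulo norms. Its Weil index is therefore $(a_i^2,b_is_j^2)$. Take $\eta=(\cdot,\prod_i a_i^2)$.

In the last two cases, the square class defining $\eta$ is an isometry invariant of $a$, so it is constant on $\Omega$. ∎

## 3. Proof of Theorem 1

Let $\theta$ be a Schwartz–Bruhat function on $V^+$. By Cauchy–Schwarz,
$$|\theta*(f\mu)|^2\le(|\theta|*\mu)\,(|\theta|*|f|^2\mu).$$
The first factor is bounded by Lemma 4. Plancherel's theorem gives $\|\hat\theta\,Ef\|_2\le C_\theta\|f\|_{L^2(\mu)}$. Thus $E$ maps $L^2(\mu)$ continuously into $L^2_{\rm loc}$. It is injective, because $Ef$ is the Fourier transform of the tempered measure $f\mu$.

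The right side of (1.1) defines an action of $G$ on measurable functions modulo null sets. So the elements $g$ for which some unitary operator $\pi(g^{-1})$ satisfies (1.1) form a subgroup, on which $\pi$ is a homomorphism. By Lemma 4 this subgroup contains $\bar P$, acting by (1.2). Since $\bar P$ is a maximal subgroup of $G$, it suffices to treat $g=w_c$. We show that
$$\pi(w_c^{-1})f(x_0,z')=\gamma(q_{a,c})\int_Zf(x_0,z)\,\psi(\langle z,z'\rangle_a)\,d_az\tag{3.1}$$
satisfies (1.1). This operator is unitary.

Take Peirce components with respect to $c$. On $V^-$ we have $u_z^{-1}=1+D(z,c)+Q_zQ_c$. The element $u_z^{-1}$ fixes $y_0$ and $y_2^{-1}$, and it sends $c'+y_1$ to $c'+y_1+z$ modulo $V_0^-$. Together with (2.2), this gives, for $x=u_zx_0$,
$$\begin{aligned}
\tau(x,y)&=\tau\big(x_0,\ y_0+\{z,c,y_1\}+Q_zQ_cy_2\big),\\
\tau(x,w_cy)&=\tau\big(x_0,\ y_0-Q_{y_1+z}y_2^{-1}\big).
\end{aligned}\tag{3.2}$$

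Fix $x_0$. We may assume $y_1\in Z$ in (3.2). Indeed, (2.1) gives $x_0=ha$ with $h$ acting trivially on $V_{cc}^\pm$. The space $hV_{c0}^-$ lies in the radical of every form $v\mapsto\tau(x_0,Q_vs)$ on $V_1^-$, where $s\in V_{cc}^+$. It is complementary to $Z$, so we can project $y_1$ along it.

For $z'\in Z$ put $z''=\{y_2,c,z'\}$. Then
$$\{z,y_2^{-1},z''\}=\{z,c,z'\},\qquad Q_{z''}y_2^{-1}=Q_{z'}Q_cy_2.\tag{3.3}$$
For the first identity, apply the derivation $D(z,y_2^{-1})$ to $\{y_2,c,z'\}$; two of the three terms vanish by the Peirce rules. For the second, put $z=z''$ and use $D(z',c)^2=2Q_{z'}Q_c$.

By (3.3), the determinant of $z'\mapsto z''$ can vanish, even over $\bar F$, only where the irreducible polynomial $\Delta_{c'}(y_2)$ vanishes. Comparing degrees and values at $c'$ shows that it equals $\Delta_{c'}(y_2)^{2\lambda}$.

Let $\varphi$ be a Schwartz–Bruhat function on $Z$, and let $\hat\varphi(z')=\int\varphi(z)\psi(\langle z,z'\rangle_a)\,d_az$. Weil's formula for the Fourier transform of a quadratic character, together with (3.3), gives
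$$\begin{aligned}
&\int_Z\varphi(z)\,\psi\big(-q_{a,y_2^{-1}}(y_1+z)\big)\,d_az\\
&\qquad=\gamma(q_{a,-y_2^{-1}})\,|\Delta_{c'}(y_2)|^\lambda\int_Z\hat\varphi(z')\,\psi\big(\langle z',y_1\rangle_a+q_{a,Q_cy_2}(z')\big)\,d_az'.
\end{aligned}$$
By Lemma 5, the factor before the last integral is $\gamma(q_{a,c})\,\xi(j(w_c,y))$.

Multiply by $\psi(\tau(x_0,y_0))$ and integrate over $x_0$. By (3.2), this proves (1.1) for the operator (3.1) and test functions $f$ in the chart. The general case follows from the continuity of $E$, on passing to almost everywhere convergent subsequences.

The homomorphism $\pi$ is strongly continuous on $\bar P$, and hence on each conjugate of $\bar P$. The product map from finitely many suitable conjugates to $G$ is a submersion at the identity, so $\pi$ is continuous. By Mackey theory it is irreducible already on $\bar P$. ∎

## 4. Proof of Theorem 3

A smooth vector $f$ is continuous on $\mathcal O$, since $L$ acts transitively. Smoothness under $\bar N$ gives $(1+\|x\|)^nf\in L^2(\mu)$ for all $n$. Thus $f\in L^1(\mu)$ by Lemma 4.

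Put $\phi_f(g)=\int_{\mathcal O}\pi(g^{-1})f\,d\mu$. This continuous function on $G$ is determined by $Ef$. Indeed, by (1.1) and continuity,
$$\phi_f(g\exp y)=\xi(j(g,y))^{-1}Ef(gy)$$
whenever $gy$ is defined. Let $du$ be the measure on $W^-$ dual to $dx_0$. We claim that, for $g\in G$ and $h\in L$,
$$\boxed{\ \pi(g)f(he)=\frac{\gamma_0}{\xi(\omega(h))}\int^*_{W^-}\psi(-\tau(e,u))\,\phi_f\big(g^{-1}hw_c^{-1}\exp u\big)\,du.\ }\tag{4.1}$$

Put $f_2=\pi(h^{-1}g)f$ and $f_1=\pi(w_c)f_2$. Both are smooth vectors. For almost every $x_0$ the function $f_1(x_0,\cdot)$ is integrable, so both sides of (3.1), applied to $f_1$, are continuous in $z'$. Setting $z'=0$ gives
$$f_2(x_0)=\gamma(q_{a,c})\int_Zf_1(x_0,z)\,d_az\qquad\text{for almost every }x_0.$$

Consider the function $\rho(x_0)\gamma(q_{a,c})^{-1}f_2(x_0)$, extended by zero to $W^+$. It is integrable and continuous at $e$. By (3.2), its Fourier transform at $u\in W^-$ is
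$$Ef_1(u)=\phi_f(g^{-1}hw_c^{-1}\exp u).$$
Fourier inversion at $e$, together with (1.2), proves (4.1).

Now suppose that $V$ is a Jordan algebra. Take $e+c$ as its unit, identify $V^-$ with $V^+$ by $Q_{e+c}$, and put $w=w_{e+c}=w_ew_c$. A different unit would change $w$ only by an element of $L$.

The element $\tilde h=whw^{-1}$ lies in $L$ and satisfies $\omega(\tilde h)=\omega(h)^{-1}$. Under our identification it acts on $V^-$ as $h$ acts on $V^+$. For invertible $u\in J_e$, formula (2.2) therefore gives
$$\phi_f(whw_c^{-1}\exp u)=\phi_f(\tilde hw_e\exp u)=\frac{\xi(\omega(h))}{\xi(\Delta_e(-u))}\,Ef\big(-h(u^{-1})\big).$$
Insert this in (4.1) with $g=w^{-1}$, and replace $u$ by $-u$. Since $h:J_e\to J_{he}$ is an isomorphism of unital Jordan algebras, we obtain (1.3). ∎

## 5. Proof of Theorem 2

### 5.1. Reduction to one braid relation

Choose a maximal split torus $T$ and simple roots so that $\bar P$ is standard. Let $\alpha$ be the simple root that $\bar P$ omits, and let $\beta$ be its neighbour. In (E) these are $\alpha_7$ and $\alpha_6$ in Bourbaki's numbering.

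Take a frame of root vectors. Let $e_1'$ belong to the highest root and $c'$ to $\alpha$. In (E), let $e_2'$ belong to the highest root of $D_6$. The roots $\alpha,\beta$ generate a subgroup $SL_3(F)$, containing $SL_2^\alpha$ and $SL_2^\beta$. Let $n_\alpha,n_\beta$ be the matrices $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in these two subgroups. They satisfy $n_\alpha n_\beta n_\alpha=n_\beta n_\alpha n_\beta$.

Let $R=MR_u$ be the standard maximal parabolic subgroup omitting $\beta$. Then $M$ is the centralizer of $e^\vee$, and $R_u$ is generated by the $u_z$ and $\exp(Z+V_{ee}^-)$.

The derived group of $M$ is $SL_2^\alpha\times H$ in (Q), and $SL_2^\alpha\times\mathrm{Spin}_{10}$ in (E). It is the kernel of the fundamental weight $\varpi_\beta$, whose inverse is the multiplier of $\Delta_e$. Thus $M_e=SL_2^\alpha\times H$. As in [MS, §2.4], it follows that
$$L_e=(H\times c^\vee(F^\times))\ltimes U,\qquad U=\exp D(e,Z).$$

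In each case we shall exhibit a subgroup $S\subset R\cap L$ that contains all $u_z$ and acts simply transitively on a conull open set $Se\subset\mathcal O$. Let $s(x)\in S$ be defined by $s(x)e=x$. Since $R\cap L=\{u_z\}\rtimes(M\cap L)$, we have
$$s(u_za)=u_zs(a),\qquad s(a)\in M\cap L\qquad(a\in\Omega\cap Se).$$

Let $\sigma$ act on $\mathcal K$, and write $\pi^0=\pi\otimes1$ on $L^2(\mathcal O)\otimes\mathcal K$. Then $\pi_\sigma=\pi^0$ on $\bar N$, and
$$\pi_\sigma(h)f(x)=\sigma\big(s(x)^{-1}h\,s(h^{-1}x)\big)\,\pi^0(h)f(x),\qquad h\in L.\tag{5.1}$$
By Mackey's theorem, $\sigma\mapsto\pi_\sigma$ is an equivalence onto the unitary representations of $\bar P$ living on $\mathcal O$. Put $\mathcal A=L^\infty(\Omega)\,\bar\otimes\,\mathcal B(\mathcal K)$. We record three facts.

1. On $R_u$ we have $\pi_\sigma=\pi^0$, and the commutant of $\pi^0(R_u)$ is $\mathcal A$. Indeed, $\exp V_{ee}^-$ generates $L^\infty(\Omega)$. On each fibre $L^2(Z)$, the remaining generators act by all translations and modulations.
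2. The group $\pi^0(SL_2^\alpha)$ commutes with $\mathcal A$, because $SL_2^\alpha$ commutes with $\exp V_{ee}^-$.
3. For $h\in M\cap L$, the multiplier in (5.1) depends only on $a$, so it belongs to $\mathcal A$. For $h=c^\vee(t)$, which is central in $M\cap L$, it equals $\sigma(c^\vee(t))$.

Suppose that a unitary representation $\Pi$ of $G$ extends $\pi_\sigma$. For $g\in SL_2^\alpha$, the operator $\pi^0(g)^{-1}\Pi(g)$ lies in $\mathcal A$, by fact 1. By fact 2 it depends homomorphically on $g$. It is trivial on $\exp(Fc')$, whose normal closure is $SL_2^\alpha$. Therefore
$$\Pi=\pi^0\quad\text{on }SL_2^\alpha.\tag{5.2}$$

Since $\bar P$ and $SL_2^\alpha$ generate $G$, the extension is unique. Also, every $\bar P$-intertwiner between two extensions acts only on the factor $\mathcal K$, so it is a $G$-intertwiner by (5.2). By fact 3, $\sigma$ is trivial on $c^\vee(F^\times)$. It is then trivial on $U=[c^\vee(F^\times),U]$.

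Conversely, suppose that $\sigma$ is trivial on $c^\vee(F^\times)U$. By facts 1–3, $\pi^0$ on $SL_2^\alpha R_u$ and $\pi_\sigma$ on $M\cap L$ combine to a representation of $R$. It agrees with $\pi_\sigma$ on $R\cap\bar P$, and we denote it by $\pi_\sigma$ as well.

By Tits's theorem [Se, II.1.7], $G$ is the sum of $N_G(T)$ and the standard parabolic subgroups of semisimple rank one, amalgamated along their intersections. The group $N_G(T)$ is presented by its rank one relations and the lifted braid relations. Every pair of simple roots other than $\{\alpha,\beta\}$ belongs to the Levi subgroup of $\bar P$ or of $R$. Consequently, $\pi_\sigma$ extends to $G$ if and only if
$$\pi_\sigma(n_\alpha)\pi_\sigma(n_\beta)\pi_\sigma(n_\alpha)=\pi_\sigma(n_\beta)\pi_\sigma(n_\alpha)\pi_\sigma(n_\beta).\tag{5.3}$$
Continuity of the extension follows as in §3. It remains to prove that **(5.3) holds exactly when $\sigma$ is null.**

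### 5.2. Case (Q)

Write $\mathbb V=Y\oplus X\oplus Y^*$. Here $Y,Y^*$ are totally isotropic, with dual bases $p_i,p_i^*$ for $i=1,2,3$, and $X=(Y+Y^*)^\perp$. Identify $\mathfrak g$ with $\Lambda^2\mathbb V$ by $(u\wedge v)y=(v,y)u-(u,y)v$.

Let $\mathbb V_1=\langle p_1,p_1^*\rangle^\perp$ and $\mathbb V_2=\langle p_1,p_2,p_1^*,p_2^*\rangle^\perp$. Then $V^-=p_1\wedge\mathbb V_1$. We identify $V^+$ with $\mathbb V_1$ by $\tau(x,p_1\wedge y)=(x,y)$. We have
$$e=p_2^*,\quad \{u_z\}=\exp(p_2\wedge\mathbb V_2),\quad U=\exp(p_2^*\wedge\mathbb V_2),\quad A=\exp(p_3\wedge X),$$
and $SL_3=SL(Y)$. Take $S=\{u_z\}\,\beta^\vee(F^\times)$.

**Step 1: the multiplier of $n_\beta$.** Write $x\equiv ap_2^*+bp_3^*+v$ modulo $\langle p_2,p_3\rangle$, with $v\in X$. The group $S$ acts simply transitively on $\{a\neq0\}$. Put $\Gamma=\exp(Fp_2\wedge p_3)$. Then
$$s(x)\in m(x)\exp(-p_2\wedge v)\,\Gamma,$$
where $m(x)\in SL_2^\beta$ sends $p_2$ to $p_2/a$ and $p_3$ to $ap_3-bp_2$.

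The element $m'=m(x)^{-1}n_\beta\, m(n_\beta^{-1}x)$ of $SL_2^\beta$ fixes $p_2^*$, so it lies in $U$. Multiplying the matrices gives $m'p_2=p_2\pm p_3/(ab)$, with a fixed sign. Hence
$$s(x)^{-1}n_\beta\, s(n_\beta^{-1}x)\in\exp\Big(\mp\frac{p_3\wedge v}{ab}\Big)\,\Gamma\,m'.$$
The $\Gamma$-component is trivial, because the product fixes $e$.

Decompose $\sigma|_A$ into the characters $\exp(p_3\wedge v)\mapsto\psi(\pm(v,\chi))$, $\chi\in X$, using the same sign. On the fibre over $\chi$ we obtain multiples of the operators
$$\pi_\sigma(n_\alpha)=\pi(n_\alpha),\qquad \pi_\sigma(n_\beta)=C_\chi\,\pi(n_\beta),\qquad C_\chi=\psi\Big(-\frac{(v,\chi)}{ab}\Big).$$
Write ${}^gC=\pi(g)C\pi(g)^{-1}$. Since $\pi$ satisfies the braid relation by Theorem 1, relation (5.3) on this fibre is equivalent to
$${}^{n_\alpha}C_\chi=C_\chi\cdot{}^{n_\beta n_\alpha}C_\chi.\tag{5.4}$$

**Step 2: an operator calculus.** The group $U_3=\exp(Y\wedge X+\Lambda^2Y)$ is normalized by $SL_3$. Decompose
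$$\pi|_{U_3}=\int^\oplus_Y\pi_\zeta,$$
where the central element $\exp(p\wedge p')$ acts in $\pi_\zeta$ by $\psi(\det(\zeta,p,p'))$. By (1.2), $\zeta_3=-a$ and $\zeta_2=b$. The spectral measure is quasi-invariant under $SL_3$ and has no mass at $0$. It is therefore equivalent to Haar measure on $Y$.

For a measurable map $\ell:Y\to Y$, define the unitary operator
$$[\ell]=[\ell]_\chi=\int^\oplus\pi_\zeta\big(\exp(\ell(\zeta)\wedge\chi)\big).$$
The relation $[p\wedge\chi,p'\wedge\chi]=-(\chi,\chi)\,p\wedge p'$ gives
$$[\ell][\ell']=\psi\big(-\tfrac12(\chi,\chi)\det(\zeta,\ell,\ell')\big)\,[\ell+\ell'].\tag{5.5}$$
For $g\in SL_3$ we have ${}^g[\ell]=[g\circ\ell\circ g^{-1}]$. This is immediate for step functions and follows in general by strong limits.

We claim that
$$[\varphi(\zeta)\zeta]=1\quad\text{for every measurable }\varphi:Y\to F.\tag{5.6}$$
The operator $K(\chi)=[\zeta]_\chi$ commutes with $\pi(SL_3U_3)$. This group contains $R_u$ and $\beta^\vee(F^\times)$, and the latter is transitive on $\Omega$. So it acts irreducibly, by fact 1. Thus $K$ is a scalar character of $X$.

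For $t\in F^{\times2}$, an element of $G$ acts by $t$ on $Y$, by $t^{-1}$ on $Y^*$, and trivially on $X$. It conjugates $K(\chi)$ to $K(t^3\chi)$. Hence $K=1$. Using a countable dense subset of $X$, we conclude that $\pi_\zeta$ is trivial on $\exp(\zeta\wedge X)$ for almost every $\zeta$. This proves (5.6).

**Step 3: the obstruction.** Put $\ell_i(\zeta)=\zeta_ip_i/(\zeta_1\zeta_2\zeta_3)$. By (1.2), $C_\chi=[-\ell_1]$. A signed permutation matrix of determinant one permutes the $\ell_i$ and multiplies them by the sign of the permutation. Therefore
$${}^{n_\alpha}C_\chi=[\ell_2],\qquad {}^{n_\beta n_\alpha}C_\chi=[-\ell_3].$$

The sum $\ell_1+\ell_2+\ell_3$ is a scalar multiple of $\zeta$, and $\det(\zeta,\ell_1,\ell_3)=-1/(\zeta_1\zeta_2\zeta_3)$. By (5.5) and (5.6),
$$C_\chi\cdot{}^{n_\beta n_\alpha}C_\chi=\psi\left(\frac{(\chi,\chi)}{2\zeta_1\zeta_2\zeta_3}\right)\cdot{}^{n_\alpha}C_\chi.$$
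Thus (5.4) holds if and only if $(\chi,\chi)=0$. Relation (5.3) holds if and only if this is so for almost every $\chi$ in the spectrum of $\sigma|_A$. This proves case (Q).

### 5.3. Case (E)

Take Peirce components with respect to $e_1$. The subgroup $G'$ generated by $\exp V_0^\pm$ is split $\mathrm{Spin}_{12}$. It falls under case (Q), with the same $\alpha,\beta,c$ and with base point $e_2$. We mark its groups, orbit, section and representations with primes.

Here $H'=\mathrm{Spin}_8\subset H$ and $U'\subset U$. For $G'$, the space $\mathbb V_2$ is the Peirce space $V_{23}^+$. The nine-dimensional module of $H$ is $F(e_1-e_2)\oplus V_{12}^+$. By triality, the stabilizer in $H'$ of an isotropic line of $V_{23}^+$ is the stabilizer of a maximal isotropic subspace of $V_{12}^+$. So we may take $A'=A$, and the two null cones agree.

**Step 1: a tensor decomposition.** By (2.1), almost every $x\in\mathcal O$ is uniquely of the form
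$$x=x^{(1)}+x',\qquad x^{(1)}=te_1+x_1+Q_{x_1}(te_1)^{-1},\quad x'\in\mathcal O'.$$
The element $x^{(1)}$ lies in the rank one orbit of $V^+$. Let $\mu_1,E_1,\pi_1$ be the data of Theorem 1 for that orbit. By (2.3), $\mu=\nu(t)\,\mu_1\times\mu'$ with $\nu$ positive and continuous. Hence
$$E(\nu^{-1}f_1\otimes f')(y)=E_1f_1(y)\,E'f'(y_0)$$
for square-integrable $f_1,f'$, provided $t$ stays in a compact subset of $F^\times$ on the support of $f_1$.

For $g\in G'$ we have $(gy)_0=gy_0$ and $j(g,y)=j(g,y_0)$. To see this, conjugate by $e_1^\vee$, which commutes with $G'$ and contracts $y$ to $y_0$. The three characters are $\xi=|\cdot|^8$ and $\xi_1=\xi'=|\cdot|^4$. Finally, $G'$ commutes with $\exp(Fe_1')$, so it commutes with multiplication by functions of $t$.

It follows from (1.1) that the unitary map $f_1\otimes f'\mapsto\nu^{-1/2}f_1\otimes f'$ identifies
$$\pi|_{G'}=\pi_1|_{G'}\otimes\pi',\qquad \pi_1|_{G'}=\int^\oplus_{F^\times}\pi_{1,t}\,dt.$$

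**Step 2: the multiplier.** Let $U_1=\exp D(V_1^+,e_1')$, which is normalized by $L'$. Put $\vartheta(t)=\alpha_1^\vee(t^{-1})\alpha_6^\vee(t^{-1})$. The weights of $e_1$ and $e_2$ are $-\varpi_1$ and $\varpi_1-\varpi_6$, so $\vartheta(t)e=te_1+e_2$.

The group $S=U_1S'\vartheta(F^\times)$ has the properties required in §5.1, and
$$s(x)=u\,s'(x')\,\vartheta(t),\qquad\text{where }u\in U_1\text{ satisfies }u(te_1)=x^{(1)}.$$
For $h\in L'$ we therefore get
$$s(x)^{-1}h\,s(h^{-1}x)=\vartheta(t)^{-1}\big(s'(x')^{-1}h\,s'(h^{-1}x')\big)\,\vartheta(t).$$

The torus $T$ normalizes $H'$, $U'$ and $A$, and preserves the null cone. Put $\sigma_t=\sigma\circ\operatorname{Ad}\vartheta(t)^{-1}$ on $H'$. By Step 1, (5.1) and (5.2),
$$\pi_\sigma(n)=\int^\oplus_{F^\times}\pi_{1,t}(n)\otimes\pi'_{\sigma_t}(n)\,dt,\qquad n\in\{n_\alpha,n_\beta\}.$$

The first factors satisfy the braid relation. By case (Q), relation (5.3) therefore holds if and only if $\sigma_t$ is null for almost every $t$. This is equivalent to $\sigma$ being null. ∎
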